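\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}

\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ID}{\mathsf{ID}}
\newcommand{\ns}{\mathbin{\#}}

\title{The Length of the Wadge Hierarchy of Borel $k$-Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wadge computed the length of the hierarchy of Borel sets in terms of the Veblen functions. We solve the corresponding problem for $k$-partitions, $3\leq k<\omega$. The Wadge degrees of Borel $k$-partitions of the Baire space have height $\psi_1(\Omega_{\omega_1})$, where $\psi_1$ is Buchholz's collapsing function and $\Omega_\xi=\aleph_\xi$. More generally, for every limit ordinal $\lambda\leq\omega_1$, the degrees of Borel rank below $\lambda$ have height $\psi_1(\Omega_\lambda)$.
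\end{abstract}

\section{Introduction}\label{in}

Once a hierarchy is known not to collapse, the next question is how long it is. For the Wadge hierarchy (WH) of Borel subsets of the Baire space $\calN$, this was answered by Wadge \cite{wad84} (see also \cite{du01}). The sets of finite Borel rank occupy $\varepsilon_{\omega_1+1}$ levels, and all Borel sets occupy $\sup_{\alpha<\omega_1}\varphi_\alpha(\omega_1+1)$ levels, where $\varphi_\alpha$ are the Veblen functions.

Much of Wadge's theory has been extended to $k$-partitions $A:\calN\to\bar k=\{0,\ldots,k-1\}$. By a theorem of van Engelen, Miller and Steel \cite{ems87}, the Borel $k$-partitions are well quasiordered by Wadge reducibility, so each of them has an ordinal rank. Selivanov \cite{s07} described the degrees of $\mathbf\Delta^0_2$-partitions by labeled forests. Kihara and Montalb\'an \cite{km19} described all Borel degrees by iterated labeled forests. The corresponding trees index a hierarchy of $k$-partitions in arbitrary spaces \cite{s19}, and the non-collapse results of \cite{s21} show that in several spaces its levels are ordered exactly as the trees are.

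For $k\geq3$ these descriptions do not reveal the length of the hierarchy, and as far as we know it has not been determined beyond $\mathbf\Delta^0_2$. The closest work we are aware of is that of Smirnov \cite{sm26} on ordinal invariants of \emph{finite} labeled trees, and that of Freund, Kowalik and Manca \cite{fr24,fkm26}, where a collapsing function gives an upper bound for the related theorem on embeddability of countable linear orders.

In this paper we determine the length. For every $k$ with $3\leq k<\omega$, the Borel $k$-partitions occupy exactly
$$\psi_1(\Omega_{\omega_1})$$
levels, and those of finite Borel rank occupy exactly $\psi_1(\Omega_\omega)$ levels. Here $\psi_1$ is the collapsing function of Buchholz \cite{bu86}, known from the proof theory of iterated inductive definitions. For comparison, $\varepsilon_{\omega_1+1}=\psi_1(\Omega_2)$, and the length of the whole WH of Borel sets is less than $\psi_1(\Omega_3)$. Thus the $3$-partitions of some fixed finite Borel rank already form a longer hierarchy than all Borel sets, while further colors do not change the total length.

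The lower bound comes from a coding of ordinal terms by infinitely branching trees. Along a branch, the subterms of a given term receive natural numbers as names, in increasing order of the subterms. A homomorphism between two such trees can be forced to name small subterms before larger ones are named on the other side. Each step in the Borel hierarchy then accounts for one collapsing function. Finite trees with Friedman's gap condition are known to code such terms \cite{si85}; our homomorphisms are not injective and satisfy no gap condition.

For the upper bound we make $\omega_1$ countable by forcing and apply ordinal analysis to the argument of \cite{ems87}. The tools here are known: the cut elimination is an adaptation of Buchholz's $\Omega_{\mu+1}$-rule \cite{bu81,bu87}, and the proof of the Galvin--Prikry theorem \cite{gp73} from iterated hyperjumps follows the pattern of \cite{ta89} and \cite[Section VI.6]{si09}. We need versions with an uncountable parameter and explicit bounds, so we include the proofs.

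Section \ref{prel} collects the required notions. The lower bound is proved in Section \ref{lower} and the upper bound in Section \ref{upper}; these two sections can be read independently. In Section \ref{main} we combine them. We work in ZFC.

\section{Preliminaries}\label{prel}

\subsection{Ordinal invariants and Wadge reducibility}

The rank of a well founded tree is the rank of its root. A sequence $p_0,p_1,\ldots$ in a preorder $P$ is {\em bad} if $p_i\not\leq p_j$ for all $i<j$. If $P$ is a well quasiorder, its {\em maximal order type} $o(P)$ is the rank of the tree of finite bad sequences. The {\em height} $h(P)$ and the {\em width} $w(P)$ are the ranks of the subtrees of strictly descending sequences and of sequences of pairwise incomparable elements (see \cite{dss20}). So $h(P),w(P)\leq o(P)$. The height is also the order type of the set of ranks of elements of $P$. By the length of a hierarchy we mean its height.

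Let $Q$ be a better quasiorder (BQO). We use only BQOs that are finite disjoint unions of well orders, such as the antichain $\bar k$. Let $\bW_\xi(Q)$ be the set of $\mathbf\Delta^0_{1+\xi}$-measurable functions $A:\calN\to Q$ with countable range. We write $A\leq_WB$ if there is a continuous $f$ with $A(x)\leq_QB(f(x))$ for all $x$. Each $\bW_\xi(\bar k)$ is closed downwards under $\leq_W$. A $k$-partition $A$ is {\em self-dual} if there is a continuous $f$ with $A(f(x))\neq A(x)$ for all $x$.

Borel determinacy, applied to the Lipschitz game, gives the following.

\begin{Proposition}\label{det}
If $A,B$ are Borel $k$-partitions and $A\not\leq_WB$, then there is $\theta:\calN\to\calN$ such that $A(\theta(y))\neq B(y)$ for all $y$, and the first $n+1$ values of $\theta(y)$ depend only on the first $n$ values of $y$.
\end{Proposition}

\subsection{Labeled trees and forests}\label{trees}

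For trees labeled in a preorder, we write $(T,t)\leq_h(V,v)$ if there is a map $f:T\to V$, monotone for the prefix relation $\sqsubseteq$, with $t(\tau)\leq v(f(\tau))$ for all $\tau\in T$. Such an $f$ is called a {\em morphism}.

We recall the notation system of \cite{km19}. {\em Singletons} and {\em terms} over $Q$ are defined simultaneously. The singletons are the elements of $Q$ and the expressions $\langle T\rangle^\alpha$, where $T$ is a term and $\alpha<\omega_1$ (written $\langle T\rangle^{\omega^\alpha}$ in \cite{km19}). The terms are the countable well founded trees labeled by singletons; a one-node tree is identified with its label. Terms are compared by $\leq_h$. The order on singletons extends that of $Q$, treats $q\in Q$ as equivalent to each $\langle q\rangle^\alpha$, and satisfies
$$\langle U\rangle^\alpha\leq_h\langle V\rangle^\beta\iff
\begin{cases}
U\leq_hV&\text{if }\alpha=\beta,\\
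\langle U\rangle^\alpha\leq_hV&\text{if }\alpha>\beta,\\
U\leq_h\langle V\rangle^\beta&\text{if }\alpha<\beta.
\end{cases}$$

Put $\calT_0(Q)=Q$. For $\beta<\omega^{\alpha+1}$, let $\calT_{\omega^\alpha+\beta}(Q)$ consist of the terms obtained from the singletons $\langle T\rangle^\alpha$, $T\in\calT_\beta(Q)$, by forming trees and by the operations $\langle\cdot\rangle^{\alpha'}$, $\alpha'<\alpha$. Up to equivalence, the sets $\calT_\xi(Q)$ increase with $\xi$ and exhaust the set $\calT_{\omega_1}(Q)$ of all terms. Unlike in the finitary hierarchy of \cite{s21}, infinite trees are allowed also for finite $\xi$. By $\calT_\xi(Q)^\sqcup$ we denote the set of {\em forests}, i.e. nonempty countable subsets of $\calT_\xi(Q)$, where $F\leq_hG$ means that each term in $F$ is below some term in $G$.

\begin{Proposition}[Kihara and Montalb\'an \cite{km19}]\label{km}
For every BQO $Q$ and $\xi<\omega_1$, the quotient-posets of $\calT_\xi(Q)^\sqcup$ and $\bW_\xi(Q)$ are isomorphic. The terms correspond to the non-self-dual degrees.
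\end{Proposition}

For $\xi=\omega^{\alpha_1}+\cdots+\omega^{\alpha_n}$ in Cantor normal form, put $s_\xi(T)=\langle\cdots\langle T\rangle^{\alpha_n}\cdots\rangle^{\alpha_1}$; $s_0$ is the identity. The definition of $\leq_h$ gives $\langle\langle T\rangle^\beta\rangle^\alpha\equiv_h\langle T\rangle^\beta$ for $\alpha<\beta$. Hence the singletons $\langle T\rangle^\alpha$ behave like elements of $Q$ with respect to the operations of smaller index, and $\calT_{\omega^\alpha+\beta}(Q)$ is a copy of $\calT_{\omega^\alpha}(\calT_\beta(Q))$ for $\beta<\omega^{\alpha+1}$. The next proposition is immediate from these remarks; memberships are meant up to equivalence.

\begin{Proposition}\label{terms}
\begin{enumerate}
\item $s_\xi(U)\leq_hs_\xi(V)$ iff $U\leq_hV$, and $s_\xi(s_\eta(U))\equiv_hs_{\xi+\eta}(U)$.
\item If $U\in\calT_\eta(Q)$ then $s_\xi(U)\in\calT_{\xi+\eta}(Q)$. A tree all of whose labels have the form $s_1(U)$ with $U\in\calT_\eta(Q)$ belongs to $\calT_{1+\eta}(Q)$.
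\item If $n<\omega$ and $P$ embeds into $\calT_n(Q)$, then $\calT_\xi(P)$ embeds into $\calT_{\xi+n}(Q)$.
\end{enumerate}
\end{Proposition}

\subsection{Collapsing functions}\label{psi}

We use the definition of \cite{bu86}, with indices ranging over the nonzero countable ordinals. Let $\Omega_\xi=\aleph_\xi$. By recursion on $\alpha$, let $C_\xi(\alpha)$ be the least set that contains all ordinals below $\Omega_\xi$, is closed under addition, and contains $\psi_\eta(\beta)$ whenever it contains $\beta$, provided that $\beta<\alpha$, $1\leq\eta<\omega_1$ and $\beta\in C_\eta(\beta)$. Let $\psi_\xi(\alpha)$ be the least ordinal not in $C_\xi(\alpha)$.

The ordinals $\omega^\gamma$ are called {\em principal}. The {\em summands} of an ordinal are the principal ordinals in its Cantor normal form, and $\ns$ denotes the natural sum. We say that $\psi_\eta(\beta)$ is in {\em normal form} if $\beta\in C_\eta(\beta)$. The following facts are essentially from \cite{bu86}.

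\begin{Proposition}\label{ps}
\begin{enumerate}
\item $C_\xi(\alpha)$ increases with $\xi$ and $\alpha$. The ordinal $\psi_\xi(\alpha)$ is principal, and $\Omega_\xi=\psi_\xi(0)\leq\psi_\xi(\alpha)<\Omega_{\xi+1}$.
\item If $\alpha<\beta$ and $\alpha\in C_\xi(\alpha)$ then $\psi_\xi(\alpha)<\psi_\xi(\beta)$. In particular, normal forms are unique.
\item An ordinal is in $C_\xi(\alpha)$ iff all its summands are. A principal ordinal $\geq\Omega_\xi$ is in $C_\xi(\alpha)$ iff it has a normal form $\psi_\eta(\beta)$ with $\beta\in C_\xi(\alpha)$ and $\beta<\alpha$.
\item $\psi_\xi(\alpha)=\sup_{\beta<\alpha}\psi_\xi(\beta)$ for limit $\alpha$.
\item If $\alpha<\varepsilon_{\Omega_\xi+1}$ then $\alpha\in C_\xi(\alpha)$ and $\psi_\xi(\alpha)=\omega^{\Omega_\xi+\alpha}$.
\end{enumerate}
\end{Proposition}

{\em Proof.} For (1), note that $C_\xi(\alpha)$ has cardinality $\Omega_\xi$ and is closed under addition. In (2) we have $\psi_\xi(\alpha)\leq\psi_\xi(\beta)$, and only the first of these ordinals is in $C_\xi(\beta)$. Item (3) follows by induction on the generation of $C_\xi(\alpha)$. By (1)--(3), $C_\xi(\alpha)\cap\Omega_{\xi+1}=\psi_\xi(\alpha)$. This gives (4), because $C_\xi(\alpha)=\bigcup_{\beta<\alpha}C_\xi(\beta)$ for limit $\alpha$. For (5), induction on $\alpha$ and (3) show that the principal members of $C_\xi(\alpha)$ in $[\Omega_\xi,\Omega_{\xi+1})$ are the ordinals $\omega^{\Omega_\xi+\beta}$, $\beta<\alpha$. So $\psi_\xi(\alpha)=\omega^{\Omega_\xi+\alpha}>\alpha$.
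\qed

\section{The lower bound}\label{lower}

Throughout this section we fix $\nu$ with $1\leq\nu<\omega_1$.

\subsection{Coding ordinals by trees}

Let $\Xi$ be the well order $\omega_1+\omega$, and let $P$ be obtained from $\Xi$ by adding an element $*$ incomparable with all others.

By Proposition \ref{ps}, each $a\in\bigcup_\alpha C_1(\alpha)$ has a unique finite {\em expression}, built from countable principal ordinals by nonincreasing sums and normal forms $\psi_\eta(d)$. We identify subexpressions with their values. An occurrence of a subexpression is {\em $\xi$-visible} if it is not inside the argument of any $\psi_\eta$ with $\eta<\xi$. The {\em $\xi$-atoms} of $a$ are its $\xi$-visible principal subexpressions below $\Omega_\xi$. The {\em $\xi$-stations} of $a$ are its $\xi$-visible subexpressions of the form $\psi_\xi(d)$. Let $N_\xi(a)$ be the number of $\xi$-visible occurrences of subexpressions $\psi_\eta(d)$ with $\eta\geq\xi$. By Proposition \ref{ps}(3),
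\begin{equation}\label{visible}
\text{if $a\in C_\xi(a)$, then $d<a$ for every $\xi$-visible $\psi_\eta(d)$ in $a$ with $\eta\geq\xi$.}
\end{equation}

For $1\leq\xi\leq\nu+1$, a {\em $\xi$-pair} $(a,v)$ consists of an ordinal $a\in\bigcup_\alpha C_1(\alpha)$ with $a<\Omega_{\nu+1}$ and $a\in C_\xi(a)$, and a function $v$ with values in $\Xi$ whose domain is a finite subset of $\Omega_\xi$ containing the $\xi$-atoms of $a$. By (\ref{visible}), all $\xi$-visible $\psi_\eta(d)$ in $a$ have $\eta\leq\nu$. We say that $v$ {\em dominates} $w$ if
$$u>u'\ \text{ implies }\ v(u)>w(u')\qquad(u\in dom(v),\ u'\in dom(w)).$$
Nothing is required when $u=u'$.

With each $\xi$-pair we associate a term $L_\xi(a,v)$ over $P$, by recursion on $N_\xi(a)$. Let $\eta$ be the least index $\geq\xi$ of a $\xi$-visible subexpression $\psi_\eta(d)$ of $a$, or $\eta=\nu+1$ if there is none.

\medskip
{\em Case 1: $\xi=\nu+1$.} The summands $u_1\geq\cdots\geq u_p$ of $a$ are $\xi$-atoms. Let $L_\xi(a,v)$ be the chain whose labels, starting from the root, are
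$$*,\ v(u_1),\ *,\ v(u_2),\ \ldots,\ *,\ v(u_p),\ *.$$

{\em Case 2: $\xi=\eta\leq\nu$.} Let $z_0<\cdots<z_{m-1}$ be the $\xi$-stations of $a$. Write $z_i=\psi_\xi(d_i)$ and put $d_m=a$. Then $d_0<\cdots<d_m$ by Proposition \ref{ps}(2) and (\ref{visible}). For $\sigma\in\omega^{\leq m}$, extend $v$ to $v_\sigma$ by
$$v_\sigma(z_j)=\omega_1+\sigma(j)\qquad(j<|\sigma|).$$
Every $(\xi+1)$-atom of $d_i$ is a $\xi$-atom of $a$ or a $\xi$-station of $d_i$. Since $d_i\in C_\xi(d_i)$, (\ref{visible}) shows that the $\xi$-stations of $d_i$ are among $z_0,\ldots,z_{i-1}$. So $(d_{|\sigma|},v_\sigma)$ is a $(\xi+1)$-pair. Moreover, $N_{\xi+1}(d_i)<N_\xi(a)$ for all $i\leq m$. Let $L_\xi(a,v)$ be the tree $\omega^{\leq m}$ in which $\sigma$ has the label
$$s_1\bigl(L_{\xi+1}(d_{|\sigma|},v_\sigma)\bigr).$$

{\em Case 3: $\xi<\eta$.} For $\xi\leq\zeta\leq\eta$, the $\zeta$-visible occurrences in $a$ are the $\xi$-visible ones. So $(a,v)$ is a $\zeta$-pair and $N_\zeta(a)=N_\xi(a)$. The term $L_\eta(a,v)$ is defined by one of the first two cases. Put $L_\xi(a,v)=s_{\eta-\xi}(L_\eta(a,v))$, where $\xi+(\eta-\xi)=\eta$.

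\medskip
By Proposition \ref{terms}(1),
\begin{equation}\label{skip}
L_\xi(a,v)\equiv_hs_{\zeta-\xi}(L_\zeta(a,v))\qquad(\xi\leq\zeta\leq\eta).
\end{equation}
Taking $\zeta=\xi+1$, we see that the description in Case 2 remains valid up to equivalence, with $m=0$, when $\xi\leq\nu$ and $a$ has no $\xi$-stations. By induction and Proposition \ref{terms}(2), $L_\xi(a,v)\in\calT_{(\nu+2)-\xi}(P)$.

\begin{Proposition}\label{key}
Let $(a,v)$ and $(b,w)$ be $\xi$-pairs such that $a>b$ and $v$ dominates $w$. Then $L_\xi(a,v)\not\leq_hL_\xi(b,w)$.
\end{Proposition}

{\em Proof.} We use induction on $N_\xi(a)+N_\xi(b)$, for all $\xi$ at once. By (\ref{skip}) and Proposition \ref{terms}(1), we may increase $\xi$, without changing this number, until $\xi=\nu+1$ or one of $a,b$ has a $\xi$-station. Suppose that there is a morphism $f$ from the first term to the second.

Let $\xi=\nu+1$, and let $u_1\geq\cdots\geq u_p$ and $u'_1\geq\cdots\geq u'_{p'}$ be the summands of $a$ and $b$. The nodes with labels in $\Xi$ are separated by nodes labeled $*$, so $f$ is injective on them. Thus $p\leq p'$, and for every $i\leq p$ there is $j\geq i$ with $v(u_i)\leq w(u'_j)$. By domination, $u_i\leq u'_j\leq u'_i$. Hence $a\leq b$, a contradiction.

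Now let $\xi\leq\nu$, and describe both terms as in Case 2. We use the notation $z_i,d_i,m$ for $a$ and $z'_j,d'_j,m'$ for $b$. The induction hypothesis applies to any label of the first tree and any label of the second. We construct nodes $\sigma_0\sqsubset\cdots\sqsubset\sigma_m$ with $|\sigma_i|=i$ so that, writing $\tau_i=f(\sigma_i)$, the following hold for each $j<m$:
\begin{enumerate}
\item[(a)] every $\xi$-station of $b$ below $z_j$ is in $dom(w_{\tau_j})$;
\item[(b)] $\omega_1+\sigma_{j+1}(j)$ exceeds all values of $w_{\tau_j}$.
\end{enumerate}

Suppose that $\sigma_i$ is constructed and that (a), (b) hold for $j<i$. We check that $v_{\sigma_i}$ dominates $w_{\tau_i}$. Let $u>u'$ be in their respective domains. If $u\in dom(v)$, then $u'<\Omega_\xi$, so $u'\in dom(w)$ and the assumption applies. If $u=z_j$ with $j<i$, then $u'\in dom(w_{\tau_j})$ by (a). Since $\tau_j\sqsubseteq\tau_i$, the required inequality follows from (b).

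As $f$ is a morphism, $L_{\xi+1}(d_i,v_{\sigma_i})\leq_hL_{\xi+1}(d'_{|\tau_i|},w_{\tau_i})$. The induction hypothesis therefore gives
\begin{equation}\label{ahead}
d_i\leq d'_{|\tau_i|}.
\end{equation}
Let $i<m$. If $z'_j<z_i$, then $d'_j<d_i\leq d'_{|\tau_i|}$ and hence $j<|\tau_i|$. This is (a) for $i$. We obtain (b) by extending $\sigma_i$ with a sufficiently large number. So the construction reaches $i=m$, where (\ref{ahead}) yields $a=d_m\leq d'_{m'}=b$, a contradiction.
\qed

\begin{Proposition}\label{reflect}
There are non-self-dual $A_\gamma\in\bW_{\nu+4}(\bar3)$, $\gamma<\psi_1(\Omega_\nu)$, such that $A_\gamma\not\leq_WA_{\gamma'}$ whenever $\gamma>\gamma'$.
\end{Proposition}

{\em Proof.} For $\gamma<\psi_1(\Omega_\nu)$, the ordinal $a_\gamma=\Omega_\nu+\gamma$ belongs to $C_1(\Omega_\nu)\subseteq C_1(a_\gamma)$. Its $1$-atoms are countable; let $v_\gamma$ be the identity on them. Any $v_\gamma$ dominates any $v_{\gamma'}$. By Proposition \ref{key}, the terms $T_\gamma=L_1(a_\gamma,v_\gamma)\in\calT_{\nu+2}(P)$ satisfy $T_\gamma\not\leq_hT_{\gamma'}$ for $\gamma>\gamma'$.

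The levels of the difference hierarchy over $\mathbf\Sigma^0_1$, followed by the finite levels of the difference hierarchy over $\mathbf\Sigma^0_2$, give a chain of type $\omega_1+\omega$ of non-self-dual $\mathbf\Delta^0_3$-degrees of sets. So $\Xi$ embeds into $\calT_2(\bar2)$. Sending $*$ to the color $2$, we embed $P$ into $\calT_2(\bar3)$. It remains to apply Propositions \ref{terms}(3) and \ref{km}.
\qed

\subsection{From bad sequences to chains}

Proposition \ref{reflect} bounds the maximal order type from below. Since only countable joins of degrees are available, a separate argument is needed for the height.

\begin{Proposition}\label{low}
The height and the width of $\calT_{\nu+6}(\bar3)$ are at least $\psi_1(\Omega_\nu)$.
\end{Proposition}

{\em Proof.} Let $S$ be the tree of finite descending sequences of ordinals below $\psi_1(\Omega_\nu)$; its rank is $\psi_1(\Omega_\nu)$. Let $G\subseteq\calN$ be complete in $\mathbf\Pi^0_{1+\nu+4}$. For $s=(\gamma_1,\ldots,\gamma_m)\in S$, define a $4$-partition $R_s$ of $\calN^{3+m}\simeq\calN$ as follows. For $i<3$, let $R_s(y_0,y_1,y_2,x_1,\ldots,x_m)=i$ if $i$ is the only index with $y_i\in G$, and $A_{\gamma_l}(x_l)\neq i$ for all $l$. At all other points let the value be $3$. Then $R_s\in\bW_{\nu+5}(\bar4)$. We claim that $R_{s\gamma}<_WR_s$ whenever $s\gamma\in S$.

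To reduce $R_{s\gamma}$ to $R_s$, let $x$ denote the last coordinate. For each $j<3$, the condition ``$y_j\in G$ or $y_{A_\gamma(x)}\in G$'' is $\mathbf\Pi^0_{1+\nu+4}$. So it is equivalent to $y'_j\in G$, where $y'_j$ depends continuously on the input. Replace each $y_j$ by $y'_j$ and omit $x$. If $y_{A_\gamma(x)}\in G$, then both the old and the new value are $3$. Otherwise the memberships in $G$ are unchanged, and the omitted requirement holds for any $i$ with $y_i\in G$. So the two values again agree.

Next, $A_\gamma\leq_WR_s$. Indeed, let $g_i$ be a continuous reduction of $A_\gamma^{-1}(i)$ to $G$. By Proposition \ref{det}, there are continuous $\theta_l$ with $A_{\gamma_l}(\theta_l(y))\neq A_\gamma(y)$ for all $y$. Then $(g_0,g_1,g_2,\theta_1,\ldots,\theta_m)$ is a reduction. On the other hand, the last coordinate of a reduction of $A_\gamma$ to $R_{s\gamma}$ would show that $A_\gamma$ is self-dual. This proves the claim, and hence $h(\bW_{\nu+5}(\bar4))\geq\psi_1(\Omega_\nu)$.

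For the width, take $\mathbf\Delta^0_2$-partitions $D_1<_WD_2<_W\cdots$ with values in $\{3,4\}$. For $s\in S$ as above, the joins $A_{\gamma_l}\oplus D_l$, $1\leq l\leq m$, are pairwise incomparable. So $w(\bW_{\nu+5}(\bar5))\geq\psi_1(\Omega_\nu)$.

Finally we reduce the number of colors. Adding to a forest a root with the new label $5$ embeds $\calT_{\nu+5}(\bar5)^\sqcup$ into $\calT_{\nu+5}(\bar6)$. The chains with label sequences $(01)^i2(01)^{5-i}$, $i<6$, form an antichain in $\calT_1(\bar3)$. By Propositions \ref{km} and \ref{terms}(3), $\bW_{\nu+5}(\bar5)$ therefore embeds into $\calT_{\nu+6}(\bar3)$.
\qed

\section{The upper bound}\label{upper}

Let $V$ be the universe, and let $V'$ be a generic extension in which the $\omega_1$ of $V$ is countable. In this section $\Omega_\xi$, $C_\xi$ and $\psi_\xi$ always denote the objects defined in $V$. We use only their properties from Proposition \ref{ps}, which remain true in $V'$.

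\subsection{A theory of iterated hyperjumps}\label{theory}

In this subsection we work in $V'$. Fix $\mu$ with $2\leq\mu<\Omega_1$. Let $Z\subseteq\omega$ code, among other things, a well order $\prec$ of $\omega$ of type $\Omega_1$. We use $\prec$ to identify numbers with ordinals. Let $T^Y_e$, $e<\omega$, be a standard list of the subtrees of $\omega^{<\omega}$ that are primitive recursive in $Y$.

The first order theory $\ID$ has the language of arithmetic with additional predicates $Z$, $I(\xi,n)$ and $I^<(\xi,\eta,n)$. Put $I_\xi=\{n\mid I(\xi,n)\}$ and $Y_\xi=Z\oplus\{\langle\eta,n\rangle\mid I^<(\xi,\eta,n)\}$. Let $\calA_\xi(X,\langle e,\sigma\rangle)$ be the formula
$$\sigma\notin T_e^{Y_\xi}\ \vee\ \forall i\,(\langle e,\sigma i\rangle\in X),$$
and let $Cl_\xi(X)$ be $\forall n\,(\calA_\xi(X,n)\to n\in X)$. The axioms are:
\begin{enumerate}
\item[(i)] all true sentences that contain neither $I$ nor $I^<$;
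\item[(ii)] $I^<(\xi,\eta,n)\leftrightarrow(1\preceq\eta\prec\xi\wedge I(\eta,n))$;
\item[(iii)] induction along $\omega$ and along $\prec$, for all formulas;
\item[(iv)] for all $\xi$ with $1\preceq\xi\prec\mu$, $Cl_\xi(I_\xi)$;
\item[(v)] for all $\xi$ with $1\preceq\xi\prec\mu$, $Cl_\xi(F)\to\forall n\,(n\in I_\xi\to F(n))$, where $F$ is any formula.
\end{enumerate}
In (iv) and (v), $\xi$ is a quantified variable of the theory.

\begin{Proposition}\label{bound}
If $\ID$ proves $\langle e,\varepsilon\rangle\in I_1$, where $\varepsilon$ is the empty string, then the tree $T_e^{Z\oplus\emptyset}$ has rank less than $\psi_1(\Omega_{\mu+2})$.
\end{Proposition}

The proof takes the rest of this subsection. Let $\calC$ be the family of the sets $C_\xi(\delta)$ with $1\leq\xi\leq\mu$ and $\delta\geq\Omega_{\mu+1}$. Heights of derivations will be ordinals below $\varepsilon_{\Omega_\mu+1}$. For such $\alpha$ put $E(\alpha)=\psi_\mu(\alpha)=\omega^{\Omega_\mu+\alpha}$. By Proposition \ref{ps}, every $C\in\calC$ contains all ordinals below $\Omega_1$ and all $\Omega_\eta$, $1\leq\eta<\Omega_1$, and satisfies
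$$\alpha\ns\beta\in C\iff\alpha,\beta\in C,\qquad E(\alpha)\in C\iff\alpha\in C.$$

Write $\alpha\ll_z\beta$ if $\alpha<\beta$ and every $C\in\calC$ containing $\beta$ and $z$ contains $\alpha$. Write $\ll$ for $\ll_0$. The following rules are immediate. If $\alpha\ll_z\beta\ll\gamma$ then $\alpha\ll_z\gamma$. If $\alpha\ll_z\beta$ then $\gamma\ns\alpha\ll_z\gamma\ns\beta$ and $E(\alpha)\ll_zE(\beta)$. If $\beta>0$ then $\alpha\ll\alpha\ns\beta$. If $\alpha,\alpha'\ll\beta$ then $E(\alpha)\ns E(\alpha')\ll E(\beta)$.

We use infinitary formulas of finite depth, built from literals $I_\xi n$ and $\neg I_\xi n$ ($1\leq\xi<\mu$, $n<\omega$) by countable, possibly empty, conjunctions and disjunctions. Literals have depth $0$, and negation is defined by de Morgan's laws. A sentence of $\ID$ is translated into such a formula by evaluating closed terms and expanding quantifiers. Here $I(\eta,n)$ becomes $I_\eta n$ for $1\leq\eta<\mu$, and so does $I^<(\xi,\eta,n)$ if in addition $\eta<\xi$. The other instances of $I$ and $I^<$ become false, and the remaining atomic sentences are replaced by their truth values.

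A formula is {\em $\xi$-positive} if it contains $I_\eta n$ only for $\eta\leq\xi$ and $\neg I_\eta n$ only for $\eta<\xi$. A $\xi$-positive formula is $\xi'$-positive for all $\xi'\geq\xi$, and $\calA_\xi(I_\xi,n)$ is $\xi$-positive.

For finite sets $\Gamma$ of formulas and $r<\omega$, we define $\vdash^\alpha_r\Gamma$ by recursion on $\alpha$. The notation $\vdash^{\ll_z\alpha}_r\Gamma$ means that $\vdash^{\alpha'}_r\Gamma$ for some $\alpha'\ll_z\alpha$. We put $\vdash^\alpha_r\Gamma$ if one of the following holds.
\begin{itemize}
\item[(Ax)] $\Gamma$ contains a literal and its negation.
\item[($\bigwedge$)] $\bigwedge_iF_i\in\Gamma$, and $\vdash_r^{\ll\alpha}\Gamma,F_i$ for all $i$.
\item[($\bigvee$)] $\bigvee_iF_i\in\Gamma$, and $\vdash_r^{\ll\alpha}\Gamma,F_i$ for some $i$.
\item[(Cl)] $I_\xi n\in\Gamma$, and $\vdash_r^{\ll\alpha}\Gamma,\calA_\xi(I_\xi,n)$.
\item[(Cut)] $\vdash_r^{\ll\alpha}\Gamma,F$ and $\vdash_r^{\ll\alpha}\Gamma,\neg F$ for some $F$ of depth less than $r$.
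\item[($\Omega_\xi$)] $\Omega_{\xi+1}\leq\alpha$, and for some $n$ we have $\vdash_r^{\ll\alpha}\Gamma,I_\xi n$ and the following: whenever $\Delta$ is $\xi$-positive, $z<\Omega_{\xi+1}$ and $\vdash^z_0\Delta,I_\xi n$, then $\vdash_r^{\ll_z\alpha}\Gamma,\Delta$.
\end{itemize}
Induction on $\alpha$ shows that $\vdash^\alpha_r\Gamma$ is preserved when $\Gamma$ or $r$ is enlarged, or $\alpha$ is replaced by $\beta\gg\alpha$. It also shows that $\vdash^\alpha_r\Gamma,\bigwedge_iF_i$ implies $\vdash^\alpha_r\Gamma,F_i$ for each $i$ (inversion).

\medskip
{\bf Fact 1.} If $\vdash^\alpha_{r+1}\Gamma$ then $\vdash^{E(\alpha)}_r\Gamma$.
\medskip

{\em Proof.} Let $F$ be a disjunction or a negative literal, of depth at most $r$. We first show, by induction on $\beta$, that $\vdash^\alpha_r\Gamma,\neg F$ and $\vdash^\beta_r\Gamma',F$ imply $\vdash_r^{\alpha\ns\beta}\Gamma,\Gamma'$. If the second derivation is an axiom using $F$, then $\neg F\in\Gamma'$ and the first derivation suffices. If it ends with ($\bigvee$) for $F=\bigvee_iF_i$, the induction hypothesis gives $\vdash_r^{\ll\alpha\ns\beta}\Gamma,\Gamma',F_i$ for some $i$. Inversion gives $\vdash_r^\alpha\Gamma,\neg F_i$, and we apply (Cut). In all other cases we apply the induction hypothesis to the premises and repeat the rule.

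The fact now follows by induction on $\alpha$. A cut with premises of heights $\alpha_0,\alpha_1$ is replaced by a derivation of height $E(\alpha_0)\ns E(\alpha_1)\ll E(\alpha)$, and all other rules are repeated.
\qed

\medskip
{\bf Fact 2.} If $\ID$ proves a sentence $F$, then $\vdash^\alpha_0F$ for some $\alpha\in\bigcap\calC$.
\medskip

{\em Proof.} We show that each axiom has a cut-free derivation of height $E(\Omega_\mu)+m$ for some $m<\omega$. The usual induction on first order proofs then gives $\vdash_r^{E(\Omega_\mu)+m}F$ for some $m,r<\omega$, and we apply Fact 1 $r$ times. Note that $\alpha\ll\beta$ whenever $\alpha<\beta$ and $\alpha\in\bigcap\calC$.

By induction on depth, each set $\{\neg F,F\}$ and each true formula without literals has a cut-free derivation of finite height, bounded in terms of the depth. Together with (Cl), this handles (i), (ii), (iv) and the equality axioms. For induction along $\prec$, let $Prog(F)$ say that $F$ is progressive. By induction on $\rho<\Omega_1$, the set $\{\neg Prog(F),F(\rho)\}$ is derivable with height $\omega\cdot(\rho+1)<\Omega_1$. So the axiom is derivable with height $\Omega_1+m$. Induction along $\omega$ is similar.

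For (v), let $\Theta(F)$ result from $\Theta$ by replacing each $I_\xi n$ by $F(n)$. We claim that, for $\xi$-positive $\Delta,\Theta$ and $z<\Omega_{\xi+1}$,
$$\vdash^z_0\Delta,\Theta\quad\text{implies}\quad\vdash_0^{E(z)}\Delta,\neg Cl_\xi(F),\Theta(F).$$
Argue by induction on $z$. Suppose the last rule is (Cl) for some $I_\xi n\in\Theta$, with a premise of height $z'\ll z$. By induction, the desired set extended by $\calA_\xi(F,n)$ is derivable with height $E(z')$. The desired set extended by $\neg F(n)$ is derivable with finite height, since $F(n)\in\Theta(F)$. Now $\calA_\xi(F,n)\wedge\neg F(n)$ is a disjunct of $\neg Cl_\xi(F)$, so we obtain height $E(z')+2\ll E(z)$. The rules (Ax) and ($\Omega_\eta$) can occur only with indices $\eta<\xi$, so the substitution does not affect their literals. These and all remaining rules are simply repeated; the additional formulas in the premises of ($\Omega_\eta$) are counted in $\Delta$. This proves the claim.

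Take $\Theta=\{I_\xi n\}$ and note that $E(z)\ll_zE(\Omega_\mu)$. The rule ($\Omega_\xi$), with an axiom as its first premise, gives $\vdash_0^{E(\Omega_\mu)}\neg Cl_\xi(F),\neg I_\xi n,F(n)$. Finitely many further steps give (v).
\qed

\medskip
{\bf Fact 3.} Let $1\leq\xi<\mu$, let $\Gamma$ be $\xi$-positive, and let $\vdash^\alpha_0\Gamma$. If $\gamma\geq\Omega_{\mu+1}$ and $\gamma,\alpha\in C_\xi(\gamma+1)$, then $\vdash_0^{\psi_\xi(\hat\alpha)}\Gamma$, where $\hat\alpha=\gamma\ns E(\alpha)$.
\medskip

{\em Proof.} We use induction on $\alpha$, for all $\xi,\gamma,\Gamma$ at once. We have $\hat\alpha\in C_\xi(\gamma+1)\subseteq C_\xi(\hat\alpha)$, so $\psi_\xi(\hat\alpha)$ is in normal form. Hence, if $C=C_\zeta(\delta)\in\calC$ contains $\psi_\xi(\hat\alpha)$, then
\begin{equation}\label{control}
\Omega_{\xi+1}\subseteq C,\quad\text{or}\quad\gamma,\alpha\in C\text{ and }\hat\alpha<\delta,
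\end{equation}
according as $\zeta>\xi$ or $\zeta\leq\xi$.

First suppose that the last rule is not ($\Omega_\eta$) with $\eta\geq\xi$. Each premise is $\xi$-positive and has a height $\alpha'\ll_z\alpha$ with $z<\Omega_\xi$ (here $z=0$, except for the premises indexed by $z$ in an $\Omega$-rule). So $\alpha'\in C_\xi(\gamma+1)$. By induction, the premise is derivable with height $\psi_\xi(\gamma\ns E(\alpha'))$. This ordinal is $\ll_z\psi_\xi(\hat\alpha)$ by Proposition \ref{ps}(2) and (\ref{control}). Since $\psi_\xi(\hat\alpha)\geq\Omega_\xi$, we can repeat the rule.

Now let the last rule be ($\Omega_\eta$) with $\eta\geq\xi$, and let its first premise be $\vdash_0^{\alpha_0}\Gamma,I_\eta n$. Put $\gamma_0=\gamma\ns E(\alpha_0)$ and $z=\psi_\eta(\gamma_0)$. We have $\alpha_0,\gamma_0\in C_\xi(\gamma+1)\subseteq C_\eta(\gamma+1)$. So $z$ is in normal form, and the induction hypothesis for $\eta$ gives $\vdash^z_0\Gamma,I_\eta n$. Using the rule with $\Delta=\Gamma$, we get $\alpha_1\ll_z\alpha$ with $\vdash_0^{\alpha_1}\Gamma$.

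The set $C_\xi(\gamma_0+1)$ contains $\gamma_0$, $\alpha$ and $z$, and hence $\alpha_1$. By induction again, $\vdash_0^{\psi_\xi(\gamma_1)}\Gamma$, where $\gamma_1=\gamma_0\ns E(\alpha_1)<\hat\alpha$ and $\gamma_1\in C_\xi(\gamma_1)$. In the second alternative of (\ref{control}), $C$ contains in turn $\alpha_0,\gamma_0,z,\alpha_1,\gamma_1$ and $\psi_\xi(\gamma_1)$. In the first alternative it contains $\psi_\xi(\gamma_1)$ trivially. Thus $\psi_\xi(\gamma_1)\ll\psi_\xi(\hat\alpha)$, which completes the proof.
\qed

\medskip
{\em Proof of Proposition \ref{bound}.} Apply Fact 2, and then Fact 3 with $\xi=1$ and $\gamma=\Omega_{\mu+1}$. We obtain $\vdash_0^\beta I_1\langle e,\varepsilon\rangle$ with $\beta<\psi_1(\Omega_{\mu+2})<\Omega_2$. Let $J^\beta$ be the set of $\langle e',\sigma\rangle$ such that $\sigma$ is outside $T_{e'}^{Z\oplus\emptyset}$ or has rank less than $\beta$ in this tree. A cut-free derivation of a $1$-positive set with height $\beta<\Omega_2$ uses only ($\bigwedge$), ($\bigvee$) and (Cl). By induction on $\beta$, some member of the derived set is true when $I_1$ is interpreted as $J^\beta$. Hence $\langle e,\varepsilon\rangle\in J^\beta$.
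\qed

\subsection{Bad sequences of $k$-partitions}

We use the following results on subsystems of second order arithmetic from \cite{si09}. The theory $\mathsf{ATR}_0$ proves the open Ramsey theorem (Lemma V.9.4). The theory $\mathsf{ACA}_0$ proves the Kleene normal form theorem (Lemma V.1.4), and that every countable coded $\beta$-model satisfies $\mathsf{ATR}_0$ (Theorem VII.2.7). It also proves that if the hyperjump of $Y$ exists, then $Y$ belongs to a coded $\beta$-model recursive in this hyperjump (Lemma VII.2.9 and its proof).

\begin{Proposition}\label{up}
For $2\leq k<\omega$ and $\nu<\omega_1$ we have $o(\bW_\nu(\bar k))<\psi_1(\Omega_{\nu+\omega})$.
\end{Proposition}

{\em Proof.} Put $\nu'=\nu+10$ and $\mu=3\cdot\nu'+5$, so that $\mu<\nu+\omega$. Suppose that $o(\bW_\nu(\bar k))\geq\psi_1(\Omega_{\mu+2})$. The latter ordinal has cardinality $\aleph_1$, so some $W\subseteq\bW_\nu(\bar k)$ of cardinality $\aleph_1$ already has $o(W)\geq\psi_1(\Omega_{\mu+2})$.

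In $V$, choose $\mathbf\Sigma^0_{1+\nu}$-codes for the components of all members of $W$. For each pair $A\not\leq_WB$ in $W$, choose a function $\theta$ as in Proposition \ref{det}. Consider the following statements:
\begin{enumerate}
\item[(a)] the $k$ components of $A$ cover $\calN$;
\item[(b)] there are no $y$ and $i<k$ with $\theta(y)\in A^{-1}(i)$ and $y\in B^{-1}(i)$.
\end{enumerate}
Each instance is a true $\Pi^1_1$-statement about a real of $V$. So the tree given by its Kleene normal form has a rank function with values below $\Omega_1$.

In $V'$, enumerate $W$ as $A_0,A_1,\ldots$, and write $\theta_{m,n}$ for the function chosen for $A_m\not\leq_WA_n$. Let $Z$ code a well order $\prec$ of type $\Omega_1$, the relation $A_m\leq_WA_n$ of $V$, the Borel codes with their ranks, the functions $\theta_{m,n}$, and the rank functions just mentioned. The tree of bad sequences in $W$ becomes a tree $T_e^{Z\oplus\emptyset}$, and its rank is still $o(W)$. By Proposition \ref{bound}, we get a contradiction once we show that $\ID$ proves $\langle e,\varepsilon\rangle\in I_1$.

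Every model of $\ID$, together with its definable sets, is a model of $\mathsf{ACA}_0$. We argue in such a model. By (i) and (iii), all instances of (a) and (b) hold. By (v), if $\langle e',\varepsilon\rangle\in I_\xi$ then $T_{e'}^{Y_\xi}$ has no path. By (iv), if $\langle e',\varepsilon\rangle\notin I_\xi$ then it has a path recursive in $I_\xi$. So $I_\xi$ is, uniformly in $\xi$, the hyperjump of $Y_\xi$. In particular, $Y_{\xi+1}$ decides the $\Pi^1_1$-statements about $Y_\xi$. There is a coded $\beta$-model $N$ containing $Y_{\mu-1}$. Statements about Borel sets will be interpreted in $N$, which satisfies $\mathsf{ATR}_0$.

Suppose that $\langle e,\varepsilon\rangle\notin I_1$. Then there is $f\leq_TY_2$ such that $A_{f(0)},A_{f(1)},\ldots$ is bad. We combine the strategies as in \cite{ems87}. For an infinite set $X=\{x_0<x_1<\cdots\}$, let $X^-=X\setminus\{x_0\}$. The equation
$$y(X)=\theta_{f(x_0),f(x_1)}(y(X^-))$$
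defines, value by value, a continuous function $y$ that is recursive in $Y_2$. For $i<k$ put $K_i=\{X\mid y(X)\in A_{f(\min X)}^{-1}(i)\}$. By (a), the sets $K_i$ cover $[\omega]^\omega$. By (b), none of them contains both $X$ and $X^-$.

Pulling back the Borel codes, we obtain a $Y_2$-recursive list of codes for sets $B_0,B_1,\ldots\subseteq[\omega]^\omega$, including the $K_i$, with ranks below $\nu'$. A set of rank $0$ consists of all $X$ with a given initial segment. A set of positive rank is a union of listed sets of smaller rank, or the complement of such a union.

For finite $s$ and infinite $H$, let $[s,H]$ be the set of infinite $X$ that have $s$ as an initial segment and satisfy $X\setminus s\subseteq H$. It is {\em homogeneous} for $B$ if it is contained in $B$ or disjoint from $B$. Call $H$ {\em $\xi$-good} if for every $s$ and every $B_j$ of rank below $\xi$ there is $n$ such that $[s,H\setminus n]$ is homogeneous for $B_j$. This property passes to infinite sets almost contained in $H$. Every infinite set is $1$-good. Put $g(\xi)=3\cdot\xi+2$.

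\medskip
{\em Claim.} If $1\leq\eta\leq\xi\leq\nu'$ and $H\leq_TY_{g(\eta)}$ is $\eta$-good, then some $\xi$-good $H'\subseteq H$ is recursive in $Y_{g(\xi)}$.
\medskip

Homogeneity is $\Pi^1_1$. So for sets given by indices relative to $Y_\zeta$, goodness is uniformly arithmetical in $Y_{\zeta+1}$. Thus the claim is a first order statement, and we may use induction on $\xi$. We may assume that $\eta<\xi$.

For the step from $\xi$ to $\xi+1$, the induction hypothesis lets us assume that $H\leq_TY_\zeta$ is $\xi$-good, where $\zeta=g(\xi)$. Recursively in $Y_{\zeta+1}$, choose a subset $D=\{n_0<n_1<\cdots\}$ of $H$ such that $[t,H\setminus n_{l+1}]$ is homogeneous for $B_j$ whenever $t\subseteq\{0,\ldots,n_l\}$, $j\leq n_l$, and $B_j$ has rank below $\xi$. Let $B$ be a listed set of rank $\xi$. We may assume that $B$ is a union, since homogeneity is unaffected by complementation. A set $X\in[s,D]$ belongs to $B$ iff it has an initial segment $t$ properly extending $s$, say with $\max t=n_l$, such that $[t,H\setminus n_{l+1}]\subseteq B_j$ for some member $B_j$ of the union with $j\leq n_l$. So on $[s,D]$ the set $B$ coincides with an open set whose code is recursive in $Y_{\zeta+1}$, uniformly in $B$ and $s$.

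Take a coded $\beta$-model $M\leq_TY_{\zeta+2}$ containing $Y_{\zeta+1}$. Go through all pairs $(B,s)$. Starting from $D$, use the open Ramsey theorem in $M$ to shrink the current set to an infinite $D'\in M$ with $[s,D']$ homogeneous for the corresponding open set. Always take the least suitable index in $M$. Homogeneity holds also outside $M$, because $M$ is a $\beta$-model. A diagonal intersection of the resulting sequence is $(\xi+1)$-good. It is arithmetical in $M$, hence recursive in $Y_{\zeta+3}=Y_{g(\xi+1)}$.

For limit $\xi$, choose $\eta=\xi_0<\xi_1<\cdots$ cofinal in $\xi$, arithmetically in $Z$. By induction there are $H=H_0\supseteq H_1\supseteq\cdots$ such that $H_n\leq_TY_{g(\xi_n)}$ is $\xi_n$-good. If we always take the least index, the sequence is arithmetical in $Y_\xi$, because $g(\xi_n)+1<\xi$. A diagonal intersection is then $\xi$-good and recursive in $Y_{g(\xi)}=Y_{\xi+2}$. The claim is proved.

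\medskip
By the claim there is a $\nu'$-good set $H$. For large $n$, $[\emptyset,H\setminus n]$ is homogeneous for all $K_i$, and hence contained in one of them. This $K_i$ contains both $X=H\setminus n$ and $X^-$, a contradiction. So $\langle e,\varepsilon\rangle\in I_1$ holds in every model of $\ID$, as required.
\qed

\section{Main results}\label{main}

The two bounds meet at every limit level of the Borel hierarchy.

\begin{Theorem}\label{inv}
Let $3\leq k<\omega$ and let $\lambda\leq\omega_1$ be a limit ordinal. Then
$$\sup_{\xi<\lambda}h(\bW_\xi(\bar k))=\sup_{\xi<\lambda}w(\bW_\xi(\bar k))=\sup_{\xi<\lambda}o(\bW_\xi(\bar k))=\psi_1(\Omega_\lambda).$$
The same holds with $\calT_\xi(\bar k)$ in place of $\bW_\xi(\bar k)$.
\end{Theorem}

{\em Proof.} By Proposition \ref{km}, $\calT_\xi(\bar3)\subseteq\calT_\xi(\bar k)$ embeds into $\bW_\xi(\bar k)$. By Proposition \ref{low}, each of the suprema is at least $\sup_{1\leq\nu<\lambda}\psi_1(\Omega_\nu)$, which is $\psi_1(\Omega_\lambda)$ by Proposition \ref{ps}(4). Conversely, $\nu+\omega\leq\lambda$ for all $\nu<\lambda$, and $h,w\leq o$. So Proposition \ref{up} bounds each supremum by $\psi_1(\Omega_\lambda)$.
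\qed

\begin{Theorem}\label{length}
Let $3\leq k<\omega$ and let $\lambda\leq\omega_1$ be a limit ordinal. The Wadge degrees of $k$-partitions of $\calN$ of Borel rank below $\lambda$ have height $\psi_1(\Omega_\lambda)$, and so do the non-self-dual degrees among them. In particular, the height is $\psi_1(\Omega_\omega)$ for the $k$-partitions of finite Borel rank, and $\psi_1(\Omega_{\omega_1})$ for all Borel $k$-partitions.
\end{Theorem}

{\em Proof.} The sets $\bW_\xi(\bar k)$, $\xi<\lambda$, are closed downwards. So the height of their union is the supremum of their heights, and likewise for their non-self-dual parts. Apply Theorem \ref{inv}.
\qed

\medskip
Recall from \cite{s19,s21} that the infinitary WH $\{\mathbf\Sigma(X,T)\}_{T\in\calT_{\omega_1}(\bar k)}$ in a space $X$ does not collapse precisely when inclusion between its levels coincides with $\leq_h$. By \cite{s21}, this holds for the domain $\omega^{\leq\omega}$ and for every countably based $T_0$-space that has a continuous open surjection onto it.

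\begin{Corollary}
Let $3\leq k<\omega$. If the infinitary WH of $k$-partitions in $X$ does not collapse, then its levels, ordered by inclusion, have height $\psi_1(\Omega_{\omega_1})$.
\end{Corollary}

Two questions are left open. Our bounds differ by finitely many steps in the index of $\Omega$, so they do not give the exact height of a single $\bW_\xi(\bar k)$, for instance of the $\mathbf\Delta^0_3$-partitions. Also, width and maximal order type, unlike height, need not be continuous in increasing unions. For the poset of all Borel degrees, Theorem \ref{inv} therefore only bounds these two invariants from below.

\end{document}
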